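# A simple proof of well-posedness for the 3D transient semiconductor equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disser and Rehberg proved local well-posedness of the van Roosbroeck system in three dimensions. They allow rough geometry and coefficients, general carrier statistics, and recombination that depends on gradients or is concentrated on surfaces. We give a simpler proof, with the same solution spaces and exponents. Dividing each continuity equation by its density makes the elliptic part constant, and the remaining nonlinearity is handled by a single contraction. One weighted energy estimate replaces the square root theorem and the extrapolation of elliptic regularity on which the earlier proofs rest.

**Contents.** 1 Introduction · 2 The van Roosbroeck system · 3 Prerequisites and assumptions · 4 Abstract formulation · 5 Main result

## 1 Introduction

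The drift–diffusion system that van Roosbroeck introduced in 1950 [21] is the standard model for charge transport in semiconductors. For realistic devices, its analysis meets three obstacles at once.

- The domain and the coefficients are rough, and the boundary conditions are mixed.
- Fermi–Dirac statistics makes the equations quasilinear, and avalanche generation depends on the field and the currents.
- Recombination on surfaces produces sources that are measures.

Gajewski and Gröger [9] obtained global weak solutions for density-dependent recombination. Kaiser, Neidhardt and Rehberg [14] treated the planar problem as a quasilinear equation for the quasi Fermi levels.

The theorem that overcomes all three obstacles is due to Disser and Rehberg [7, Theorem 5.1]. They eliminate the potential and obtain a quasilinear system with a nonlocal, non-diagonal principal part. Their linear theory uses the $L^p$ square root theorem for mixed boundary conditions [3], Gaussian bounds, bounded imaginary powers, and a multiplier estimate from [12].

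The simplest earlier proof known to us is that of Meinlschmidt and Rehberg [17]. It works with the densities and is carried out for Boltzmann statistics. It extrapolates elliptic regularity to fractional order by Sneiberg's theorem and the interpolation theory of [4]. For this the coefficients must be multipliers on Bessel potential spaces.

We prove the theorem of [7] without these tools. The argument has three parts.

- **Reformulation.** Division by the density $u$ gives an equation $\partial_t\log u+A\phi=\text{lower order terms}$, with a fixed elliptic operator $A$. The potential solves an ordinary differential equation.
- **Contraction.** We keep $\log u$ under the time derivative and iterate in $C(W^{1,q})\cap C^\kappa(L^q)$ with $\kappa>\frac12$. Coefficients are then compared only pointwise.
- **Linear theory.** The assumed elliptic $W^{1,q}$ estimate, applied with an exponential weight, gives all resolvent bounds (Lemma 3.4). Maximal regularity is needed only in a subspace of the ambient space of [7], and there it is classical.

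Several ideas are borrowed. The ambient space comes from [12, 7]. The differential equation for the potential is conservation of total current, long used in device simulation [19]; the differentiated Poisson equation also appears in [14, 7]. Nonlinearities under the time derivative are familiar from [1]. Exponential weights are the method of Davies [6], and localizing at the scale of the spectral parameter is standard in $L^p$ theory. Resolvent estimates in $W^{-1,q}$ for $q$ near $2$ go back to [11].

Our statement differs from that of [7] in making explicit some time regularity of the data, which is used there but not listed. Remarks 3.6 and 5.2 say what is added and why.

Section 2 recalls the model. Section 3 contains the assumptions and the resolvent estimate. Section 4 introduces the spaces and reformulates the system, and Section 5 states and proves the theorem.

## 2 The van Roosbroeck system

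The device occupies a bounded domain $\Omega\subset\mathbb R^3$ with Dirichlet boundary part $D$, remaining boundary $\Gamma=\partial\Omega\setminus D$, and an interface $\Pi\subset\Omega$. On $J=\,]0,T[$, the potential $\varphi$ and the densities $u_1,u_2$ satisfy

$$-\operatorname{div}(\varepsilon\nabla\varphi)=d+u_1-u_2\ \text{ in }\Omega,\qquad \varphi=\varphi_D\ \text{ on }D,\qquad \nu\cdot\varepsilon\nabla\varphi+\varepsilon_\Gamma\varphi=\varphi_\Gamma\ \text{ on }\Gamma,$$

and, for $k=1,2$,

$$\partial_tu_k-\operatorname{div}j_k=r^\Omega\ \text{ in }\Omega\setminus\Pi,\qquad \Phi_k=\Phi_k^D\ \text{ on }D,\qquad \nu\cdot j_k=r^\Gamma\ \text{ on }\Gamma,\qquad[\nu\cdot j_k]=r^\Pi\ \text{ on }\Pi.$$

The quasi Fermi levels $\Phi=(\Phi_1,\Phi_2)$ have a prescribed initial value $\Phi_0$.

### 2.1 Densities and currents

The unknowns are related by

$$\chi_k=\Phi_k+(-1)^k\varphi,\qquad u_k=\mathcal F_k(\chi_k),\qquad j_k=u_k\mu_k\nabla\Phi_k.\tag{2.1}$$

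**Assumption 2.1.** $\mathcal F_k\in C^2(\mathbb R)$, $\mathcal F_k>0$, $\mathcal F_k'>0$, and $\mathcal F_k(x)\to\infty$ as $x\to\infty$.

We write $\ell_k=\log\mathcal F_k$ and $\eta_k=\mathcal F_k/\mathcal F_k'=1/\ell_k'$.

### 2.2 Recombination

The rates $r^\Omega,r^\Gamma,r^\Pi$ are functions of $(u,\varphi,\Phi)$. Examples are Shockley–Read–Hall and Auger recombination and avalanche generation, see [7, Sections 2.2, 3.4]. The proof uses only Assumption 3.3 below.

## 3 Prerequisites and assumptions

**Assumption 3.1.** $D$ is a $2$-set in the sense of Jonsson and Wallin. Each point of $\overline\Gamma$ has a Lipschitz boundary chart. $\Pi$ is a Lipschitz surface and a $2$-set.

The surface measure on $\Gamma\cup\Pi$ is denoted by $\sigma$.

### 3.1 Function spaces

Function spaces are taken over $\Omega$, and $\|\cdot\|_m$ is the $L^m$ norm. The space $W^{1,m}_D$ is the closure in $W^{1,m}$ of the smooth functions whose support avoids $D$. For the exponent $q\in\,]3,4[$ of Assumption 3.2, put

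$$W=W^{1,q},\quad V=W^{1,q}_D,\quad V^-=W^{-1,q}_D=(W^{1,q'}_D)^*,\qquad p=\frac q2,\quad\theta=\frac3q,\quad\alpha=\frac{1-\theta}2.$$

Spaces are complexified where necessary. We use the duality and reiteration theorems of interpolation theory [22, Chapter 1] freely.

Reflection in the charts and extension by zero elsewhere give an extension operator for $W^{1,m}_D$ that is bounded in both the $L^m$ and the $W^{1,m}$ norm. So the Sobolev, Gagliardo–Nirenberg and Rellich theorems hold in $W^{1,m}_D$. In particular,

$$L^2\hookrightarrow L^p\hookrightarrow L^{q_*}\hookrightarrow V^-,\qquad \frac1{q_*}=\frac1q+\frac13,$$

and functions in $W$ are multipliers on $W^{1,q'}_D$, hence on $V^-$.

Since $\sigma(B_\rho)\le C\rho^2$ for all balls, we have $\int|g|\,d\sigma\le C\int_{\mathbb R^3}|\nabla g|$ for compactly supported $g$ [18]. Applied to $|\xi|^{q'}$, this gives

$$\|\xi\|_{L^{q'}(\sigma)}\le C\|\xi\|_{q'}^{1/q}\|\xi\|_{W^{1,q'}}^{1/q'},\qquad\xi\in W^{1,q'}_D.\tag{3.1}$$

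As in [7], the space $W$, with its usual norm, is identified with the restrictions of $W^{1,q}(\mathbb R^3)$. Thus $W\hookrightarrow C^{1-\theta}(\overline\Omega)$. Applying this embedding to $(1-|\cdot-y|/\rho)^+w$ and optimizing in $\rho$ gives $\|w\|_\infty\le C\|w\|_q^{1-\theta}\|w\|_W^\theta$. Together with $\|w\|_q^2\le\|w\|_p\|w\|_\infty$, we get

$$\|w\|_q^{1+\theta}\le C\|w\|_p\|w\|_W^\theta.\tag{3.2}$$

The map $w\mapsto h(w)$ is continuous on $W$ if $h\in C^1$, and Lipschitz on bounded subsets of $W$ if $h\in C^2$.

### 3.2 Elliptic operators and recombination terms

Define operators from $W$ to $V^-$ by

$$\langle\widehat A_\mu w,\xi\rangle=\int_\Omega\mu\nabla w\cdot\nabla\xi,\qquad\langle\widehat Pw,\xi\rangle=\int_\Omega\varepsilon\nabla w\cdot\nabla\xi+\int_\Gamma\varepsilon_\Gamma w\xi\,d\sigma.$$

Put $\widehat A_k=\widehat A_{\mu_k}$. We omit the hat for functions that vanish on $D$.

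**Assumption 3.2.** The matrices $\varepsilon,\mu_1,\mu_2$ are measurable, symmetric, bounded and uniformly positive definite, and $\varepsilon_\Gamma\ge0$. The form of $P$ is bounded and coercive on $W^{1,2}_D$. For some $q\in\,]3,4[$, the operators $P,A_1,A_2\colon V\to V^-$ are isomorphisms.

Coercivity holds if $D$ or $\{\varepsilon_\Gamma>0\}$ has positive surface measure.

**Assumption 3.3.** The rates $r^\Omega,r^\Gamma,r^\Pi$ are locally Lipschitz maps of $(u,\varphi,\Phi)\in W^5$ into $L^p$, $L^4(\Gamma)$, $L^4(\Pi)$, respectively.

We write $r=r^\Omega+r^\Gamma\sigma+r^\Pi\sigma\in V^-$.

### 3.3 The resolvent estimate

From now on $A$ stands for $A_1$ or $A_2$, and we drop the index $k$ where possible.

**Lemma 3.4.** *Let $a\in W$ with $\inf a>0$. For $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge1$, the operator $\lambda a+A\colon V\to V^-$ is invertible, and $v=(\lambda a+A)^{-1}f$ satisfies*

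$$\|v\|_V+|\lambda|^{1/2}\|v\|_q\le C\min\big\{\|f\|_{V^-},\ |\lambda|^{-1/2}\|f\|_q\big\}.$$

*Proof.* The operator is a compact perturbation of an isomorphism. Testing with $\bar v$ shows that it is injective, so it is invertible.

Write $\langle f,\xi\rangle=\int(f_0\xi+F\cdot\nabla\xi)$ with $f_0,F\in L^q$, and put

$$\rho=|\lambda|^{-1/2},\qquad H=\rho|f_0|+|F|,\qquad U=\rho^{-1}|v|+|\nabla v|.$$

It suffices to show $\|U\|_q\le C\|H\|_q$. For $y\in\mathbb R^3$ let $\omega(x)=\exp(-\delta|x-y|/\rho)$. Then $|\nabla\omega|\le\delta\omega/\rho$ and $\int_{\mathbb R^3}\omega^m=c_{m,\delta}\,\rho^3$.

Testing the equation with $\omega^2\bar v$ gives

$$\Big|\lambda\int a\omega^2|v|^2+\int\omega^2\mu\nabla v\cdot\nabla\bar v\Big|\le C\delta\|\omega U\|_2^2+C\|\omega H\|_2\|\omega U\|_2.$$

As $\operatorname{Re}\lambda\ge0$, the left side is at least $c\|\omega U\|_2^2$. Fix $\delta$ small and put $\vartheta=\frac32-\frac3q$. By Hölder's inequality,

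$$\|\omega U\|_2\le C\|\omega H\|_2\le C\rho^{\vartheta}\|\omega^{1/2}H\|_q.\tag{3.3}$$

Next we apply the elliptic estimate to $\omega^2v$. We have

$$\langle A(\omega^2v),\xi\rangle=\langle f-\lambda av,\omega^2\xi\rangle+\int\big(v\,\mu\nabla\omega^2\cdot\nabla\xi-\xi\,\mu\nabla v\cdot\nabla\omega^2\big).$$

Assumption 3.2 and $L^{q_*}\hookrightarrow V^-$ therefore give

$$\|\omega^2U\|_q\le C\big(\|\omega^2H\|_q+\rho^{-1}\|\omega^2v\|_q+\rho^{-1}\|\omega^2(H+U)\|_{q_*}\big).$$

The Gagliardo–Nirenberg inequality bounds the second term, and Hölder's inequality bounds the third:

$$\|\omega^2v\|_q\le C\|\omega^2v\|_2^{1-\vartheta}\|\omega^2v\|_{W^{1,2}}^\vartheta\le C\rho^{1-\vartheta}\|\omega U\|_2,$$

$$\|\omega^2(H+U)\|_{q_*}\le C\rho^{1-\vartheta}\|\omega(H+U)\|_2.$$

With (3.3) we obtain $\|\omega^2U\|_q\le C\|\omega^{1/2}H\|_q$. Raise this to the power $q$ and integrate over $y\in\mathbb R^3$. Both sides acquire the factor $\rho^3$, and the claim follows. ∎

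### 3.4 Inhomogeneous data

Let $\Phi^d_k$ and $\varphi^D$ extend the Dirichlet values to $\Omega$, and put

$$\varphi_d=\varphi^D+P^{-1}(d+\varphi_\Gamma\sigma-\widehat P\varphi^D),\qquad w^d=(\Phi_1^d,\Phi_2^d,\varphi_d),\qquad c_k=\Phi^d_k+(-1)^k\varphi_d.$$

**Assumption 3.5.** The components of $w^d$ lie in $C(\overline J;W)\cap W^{1,\infty}(J;L^p)$, and $\widehat A_k\Phi^d_k\in L^\infty(J;L^p)$.

Distances between data are measured in these norms.

**Remark 3.6.** The functions $d$ and $\varphi_\Gamma$ admitted in [7, Section 3.6] contribute a Lipschitz $V$-valued term to $\varphi_d$, so they are covered. Assumption 3.5 adds two things to the list in [7].

(i) There, the data are only bounded in $W$. However, [7] asserts that $\Phi-\Phi^d$, $u$, $\chi$ and $\varphi$ are continuous in $W$. This forces $w^d$ to be continuous in $W$ on the interval of existence. See also Section 5.3.

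(ii) The evolution equation of [7] contains $\dot\varphi_d$, but Lipschitz continuity in $L^p$ is required there only of $\varphi^D$. We require it of $\varphi_d$. It is automatic if $\widehat P\varphi^D$ is Lipschitz in $V^-$, for instance if $\widehat P\varphi^D=0$.

Some such condition is needed. On the unit ball, with $D=\partial\Omega$, $\varepsilon=\mathrm{Id}$ and $d=0$, the function
$$\varphi^D=\sum_n4^{-n}\sin(4^nt)\,e^{-2^n(1-|x|^2)}$$
meets the conditions of [7]. Yet $\varphi_d=\sum_n4^{-n}\sin(4^nt)$ is nowhere differentiable.

## 4 Abstract formulation

### 4.1 The ambient spaces

Fix $s>1/\alpha=2q/(q-3)$. The spaces of [7] are

$$X=[L^q,V^-]_\theta,\qquad\mathcal D=A^{-1}X,\qquad Y=(X,\mathcal D)_{1-1/s,s}.$$

We shall solve the equations in the smaller space

$$Z=L^p+Z_1,\qquad Z_1=(L^q,V^-)_{\theta,1}.$$

An operator $B$ is called *sectorial* if $-B$ generates an analytic semigroup.

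**Lemma 4.1.**

1. *$Z\hookrightarrow X$ and $L^4(\sigma)\hookrightarrow Z_1$. Functions in $W$ are multipliers on $X$ and $Z$.*
2. *If $a\in W$ and $\inf a>0$, then $a^{-1}A$ is sectorial in $E\in\{V^-,X,L^q\}$, with domain $A^{-1}E$.*
3. *$(L^q,A^{-1}L^q)_{1/2,1}\hookrightarrow V$, $\ (X,\mathcal D)_{1-\alpha,1}\hookrightarrow V$, and $(X,\mathcal D)_{\theta/2,1}\hookrightarrow L^q$.*
4. *$Z_1=(V^-,V)_{\alpha,1}$ and $Y=(Z_1,A^{-1}Z_1)_{1-1/s,s}$.*

*Proof.* (1) We have $L^p=[L^q,L^{q_*}]_\theta\hookrightarrow X$, and $Z_1\hookrightarrow X$ holds for every interpolation couple. By (3.1) and duality, $L^q(\sigma)\hookrightarrow(L^q,V^-)_{1/q',\infty}$. This space embeds into $Z_1$, since $q<4$ means $1/q'<\theta$. The multiplier property follows by interpolation.

(2) By Lemma 3.4, $\lambda(\lambda+a^{-1}A)^{-1}=\lambda(\lambda a+A)^{-1}a$ is uniformly bounded on $L^q$. It is also uniformly bounded on $V^-$, since it equals $1-a^{-1}A(\lambda a+A)^{-1}a$. Interpolation gives the bound on $X$. Such a bound on a right half-plane implies sectoriality [16, Proposition 2.1.11].

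(3) Let $R=(\lambda+A)^{-1}$ with $\lambda\ge1$. Lemma 3.4 and interpolation give
$$\|Rf\|_V+\lambda^{1/2}\|Rf\|_q\le C\lambda^{-e}\|f\|_E,\qquad (E,e)=(V^-,0),\ (X,\alpha),\ (L^q,\tfrac12).$$
Insert $f=\lambda v+Av$ and optimize in $\lambda$ to obtain
$$\|v\|_V\le C\|v\|_E^{e}\|Av\|_E^{1-e},\qquad\|v\|_q\le C\|v\|_E^{1/2+e}\|Av\|_E^{1/2-e}.\tag{4.1}$$
These inequalities are equivalent to the embeddings.

(4) For $f\in L^q$, write $f=ARf+\lambda Rf$. The first term is $O(\lambda^{-1/2})$ in $V^-$, and the second is $O(\lambda^{1/2})$ in $V$. Together with (4.1) for $E=V^-$, this shows that $L^q$ is of class $\frac12$ between $V^-$ and $V$.

By reiteration, $Z_1=(V^-,V)_{\alpha,1}$, and $X$ is of class $\alpha$ as well. Between $V^-$ and the domain of $A^2$, both $X$ and $Z_1$ are thus of class $\frac\alpha2$, and their images under $A^{-1}$ are of class $\frac{1+\alpha}2$. Reiteration gives the formula for $Y$. ∎

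For a compact interval $I$, put
$$\mathbb M(E)=W^{1,s}(I;E)\cap L^s(I;A^{-1}E).$$
The space of initial values of $\mathbb M(E)$ is $(E,A^{-1}E)_{1-1/s,s}$, and $\mathbb M(X)\hookrightarrow C(I;Y)$ [2, Section III.4.10]. Interpolating with $\mathbb M(X)\hookrightarrow C^{1-1/s}(I;X)$ and using Lemma 4.1(3), we find

$$\mathbb M(X)\hookrightarrow C^{\alpha-1/s}(I;V)\cap C^{1/2+\alpha-1/s}(I;L^q).\tag{4.2}$$

By (3.2), the data are Hölder continuous in $L^q$ with exponent $\frac1{1+\theta}$. Fix $\kappa$ with $\frac12<\kappa<\min\{\frac1{1+\theta},\frac12+\alpha-\frac1s\}$, and define

$$\mathbb E=C(I;W)\cap C^\kappa(I;L^q),\qquad\|w\|_{\mathbb E}=\sup_I\|w\|_W+[w]_\kappa.$$

Here $[\,\cdot\,]_\kappa$ is the Hölder seminorm with values in $L^q$. If $w\in\mathbb M(X)$, or $w$ is a component of $w^d$, then $w\in\mathbb E$ and

$$\|w-w(t_*)\|_{\mathbb E}\to0\quad\text{as the interval shrinks to }t_*.\tag{4.3}$$

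For pairs we write $\mathbf X=X^2$, $\mathcal D_\mu=A_1^{-1}X\times A_2^{-1}X$ and $\mathbf Y=(\mathbf X,\mathcal D_\mu)_{1-1/s,s}$.

### 4.2 The potential at a fixed time

The initial condition prescribes only $\Phi$, so the initial potential has to be computed. The argument is standard, compare [10].

**Lemma 4.2.** *For $z\in(L^\infty)^2$, exactly one $\psi=\mathcal S(z)\in V$ solves*
$$P\psi=\mathcal F_1(z_1-\psi)-\mathcal F_2(z_2+\psi).$$
*On bounded subsets of $(L^\infty)^2$ we have $\|\mathcal S(z)-\mathcal S(\tilde z)\|_V\le C\|z-\tilde z\|_2$.*

*Proof.* The function $h(\psi)=\mathcal F_2(z_2+\psi)-\mathcal F_1(z_1-\psi)$ is increasing. Choose $M$, depending only on a bound for $z$, with $h(-M)\le0\le h(M)$.

Truncate the argument of $h$ at $\pm M$. Then $P+h$ is Lipschitz and strongly monotone on $W^{1,2}_D$, so it has a zero $\psi$. Testing with $(\psi-M)^+$ and $(-\psi-M)^+$ gives $|\psi|\le M$. Thus $P\psi=-h(\psi)\in L^\infty$, and $\psi\in V$.

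For two solutions, test the difference of the equations with $\psi-\tilde\psi$. By monotonicity, $\|\psi-\tilde\psi\|_2\le C\|z-\tilde z\|_2$, which includes uniqueness. Now apply $P^{-1}\colon L^2\to V$ to the difference of the equations. ∎

### 4.3 Evolution of the quasi Fermi levels

We split the unknowns as

$$w=(\Phi_1,\Phi_2,\varphi)=v+w^d,\qquad v=(\phi_1,\phi_2,\psi)\in V^3.$$

Then $\chi_k=\phi_k+c_k+(-1)^k\psi$, and $u$ and $r$ are functions of $w$ through (2.1). Poisson's equation reads $P\psi=u_1-u_2$, that is, $\psi=\mathcal S(\phi+c)$.

**Definition 4.3.** A *solution* on $I$ is a function $\phi\in W^{1,s}(I;\mathbf X)\cap L^s(I;\mathcal D_\mu)$ such that, with $\psi=\mathcal S(\phi+c)$,

$$\dot u_k+\widehat A_{u_k\mu_k}\Phi_k=r\quad\text{in }V^-,\qquad k=1,2.\tag{4.4}$$

This is the weak form of the system in Section 2. To transform it we need a chain rule.

**Lemma 4.4.** *Let $g\in\mathbb E\cap W^{1,s}(I;V^-)$, and let $h$ be $C^2$ near the closure of the range of $g$. Then $h(g)\in W^{1,s}(I;V^-)$ and $\partial_th(g)=h'(g)\dot g$.*

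*Proof.* By Taylor's formula,
$$\big\|h(g(t'))-h(g(t))-h'(g(t))\big(g(t')-g(t)\big)\big\|_p\le C\|g(t')-g(t)\|_q^2\le C|t'-t|^{2\kappa}.$$
Here $2\kappa>1$ and $L^p\hookrightarrow V^-$, and $h'(g(t))$ is bounded in $W$. So $h(g)$ is absolutely continuous in the reflexive space $V^-$, with the stated derivative. ∎

Define

$$Q_k(w)=\mu_k\nabla\Phi_k\cdot\nabla\ell_k(\chi_k)+\frac r{u_k},\qquad G(w)=P^{-1}\big(\widehat A_{u_2\mu_2}\Phi_2-\widehat A_{u_1\mu_1}\Phi_1\big).$$

By Assumption 3.3 and Lemma 4.1(1), the maps $Q_k\colon W^3\to Z$ and $G\colon W^3\to V$ are locally Lipschitz. The system we shall solve is

$$\partial_t\ell_k(\chi_k)+A_k\phi_k=Q_k(w)-\widehat A_k\Phi^d_k,\qquad\dot\psi=G(w).\tag{4.5}$$

**Lemma 4.5.** *If $\phi$ is a solution, then $v=(\phi,\mathcal S(\phi+c))$ satisfies (4.5).*

*Conversely, let $v\in\mathbb E^3$ be $V^3$-valued and satisfy (4.5), with $\psi=\mathcal S(\phi+c)$ at the initial time. Then $\psi=\mathcal S(\phi+c)$ throughout, (4.4) holds, and $\phi_k\in W^{1,s}(I;V^-)$ solves*

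$$a_k\dot\phi_k+A_k\phi_k=f_k,\tag{4.6}$$

*where $a_k=\ell_k'(\chi_k)$ and $f_k=Q_k(w)-\widehat A_k\Phi_k^d-a_k\big(\dot c_k+(-1)^kG(w)\big)$.*

*Proof.* Multiplication by $u_k^{-1}$ is an automorphism of $V^-$, and the product rule gives
$$u_k^{-1}\big(r-\widehat A_{u_k\mu_k}\Phi_k\big)=Q_k(w)-\widehat A_k\Phi_k.$$
If $\chi_k\in\mathbb E$, then Lemma 4.4, applied to $\log$ and $\exp$, shows that (4.4) is equivalent to the first equation in (4.5). Moreover, $r$ cancels when the two equations (4.4) are subtracted, so (4.4) implies
$$\partial_t(u_1-u_2)=PG(w).$$

For a solution, $\psi$ is continuous in $V$ by Lemma 4.2, and the last identity gives $\dot\psi=G(w)$. Hence $\psi\in C^1(I;V)$ and $\chi_k\in\mathbb E$, and (4.5) follows.

Conversely, (4.5) yields (4.4) and $\partial_t(P\psi-u_1+u_2)=0$. Lemma 4.4, applied to $\ell_k^{-1}$, gives $\chi_k\in W^{1,s}(I;V^-)$ and (4.6). ∎

**Remark 4.6.** Equation (4.6), divided by $a_k$ and with $\psi=\mathcal S(\phi+c)$, is the quasilinear equation derived in [7, Section 4.3], up to misprints there. Its solutions in the class of Definition 4.3 are exactly ours.

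To see the remaining implication, let $\phi$ solve that equation. Lemma 4.2 gives $\psi\in C^\kappa(I;V)$. The operator $P+\mathcal F_1'(\chi_1)+\mathcal F_2'(\chi_2)\colon V\to V^-$ is an injective compact perturbation of $P$, hence invertible, and it is continuous in $t$. Taylor expansion as in Lemma 4.4 then shows that $\psi\in W^{1,s}(I;V)$ and
$$\big(P+\mathcal F_1'(\chi_1)+\mathcal F_2'(\chi_2)\big)\dot\psi=\mathcal F_1'(\chi_1)(\dot\phi_1+\dot c_1)-\mathcal F_2'(\chi_2)(\dot\phi_2+\dot c_2).$$
By (4.6), $G(w)$ satisfies the same relation. So $\dot\psi=G(w)$, and (4.5) holds.

## 5 Main result

Hölder conditions on open intervals are understood locally.

**Theorem 5.1** (Disser–Rehberg). *Let Assumptions 2.1, 3.1–3.3 and 3.5 hold. Let $s>2q/(q-3)$ and $\phi_0=\Phi_0-\Phi^d(0)\in\mathbf Y$.*

1. ***Local well-posedness.*** *There is a maximal interval of existence $J^*=\,]0,T^*[$ with $0<T^*\le T$. For each $\tau<T^*$ there is exactly one solution*
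$$\phi\in L^s(0,\tau;\mathcal D_\mu)\cap W^{1,s}(0,\tau;\mathbf X)\hookrightarrow C([0,\tau];\mathbf Y)\hookrightarrow C([0,\tau];W^2)$$
*with $\phi(0)=\phi_0$. For nearby initial values and data, the solution also exists on $[0,\tau]$, and it depends continuously on them in these norms.*

2. ***Densities and potentials.*** *We have $u_k>0$ and*
$$u_k,\chi_k,\varphi\in C([0,T^*[\,;W)\hookrightarrow C([0,T^*[\,;C^{1-3/q}(\overline\Omega)).$$

3. ***Regularity in time.*** *Let $0<\gamma<1$. Suppose that $w^d\in C^\gamma(J;W^3)$ and that $\dot c_k+\eta_k(x)\widehat A_k\Phi_k^d\in C^\gamma(J;X)$ for $k=1,2$ and every $x\in\mathbb R$. Then*
$$\phi\in C^\gamma(J^*;\mathcal D_\mu)\cap C^{1+\gamma}(J^*;\mathbf X).$$

Here $W^2$ and $W^3$ denote Cartesian powers of $W$.

**Remark 5.2.** (i) In [7] the spaces in part 1 are written on all of $J^*$. They must be read on compact subintervals, since a solution that lies in them up to $T^*<T$ can be continued.

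(ii) For part 3, [7] assumes that the data term $\mathcal R_{\rm inh}(\cdot,\phi)$ of its equation is $C^\gamma$ in $\mathbf X$ for each fixed $\phi\in W^2$. The rates $r$ also depend on $t$ through $w^d$, so the argument there needs $w^d\in C^\gamma(J;W^3)$ as well.

Given this, the hypothesis of [7] implies ours. Up to terms that are then $C^\gamma$, the components of $-\mathcal R_{\rm inh}$ are $\dot c_k+\eta_k(\chi_k)\widehat A_k\Phi^d_k$. If $\eta_k$ is constant, this is our condition. Otherwise, choose $\phi$ twice, so that $\chi_k(t_*)$ equals two constants with different values of $\eta_k$. Subtracting shows that $\widehat A_k\Phi^d_k$, and then $\dot c_k$, is $C^\gamma$ near $t_*$.

### 5.1 Linear parabolic equations

We use three classical theorems on the problem $\dot y+By=g$, $y(t_0)=0$, on a compact interval $I=[t_0,t_1]$. *Maximal regularity* in a space $E$ means that $g\in L^s(I;E)$ implies $\dot y,By\in L^s(I;E)$, with the corresponding estimate.

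**(R1)** (Sinestrari [20]; [16, Theorem 4.3.1].) Let $B$ be sectorial in $E$ with domain $E_1$. Let $0<\beta<1$ and $g\in C^\beta(I;E)$ with $g(t_0)=0$. Then $\dot y,By\in C^\beta(I;E)$, and $\dot y$ is bounded in $(E,E_1)_{\beta,\infty}$. These norms are at most $C\|g\|_{C^\beta(I;E)}$.

**(R2)** (Da Prato–Grisvard [5]; for all $s$ see [8] and [13, Chapter 17].) Such a $B$ has maximal regularity in $(E,E_1)_{\beta,1}$ for $0<\beta<1<s<\infty$.

**(R3)** (Lamberton [15].) Let $B$ be self-adjoint and nonnegative in an $L^2$ space, and let $e^{-tB}$ be contractive in $L^1$ and $L^\infty$. Then $B$ has maximal regularity in $L^m$ for $1<m,s<\infty$.

By a *weak solution* of $a\dot v+Av=f$ we mean one in $C(I;V)\cap W^{1,s}(I;V^-)$.

**Lemma 5.3.** *If $a\in C(I;W)$ and $\inf a>0$, then weak solutions are determined by $f$ and $v(t_0)$.*

*Proof.* For the difference $z$ of two solutions, the Hölder, Gagliardo–Nirenberg and Young inequalities give
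$$\tfrac12\tfrac d{dt}\|z\|_2^2=-\int\mu\nabla z\cdot\nabla(z/a)\le-c\|\nabla z\|_2^2+C\|\nabla a\|_q\|z\|_{W^{1,2}}^{1+\theta}\|z\|_2^{1-\theta}\le C\|z\|_2^2.$$
Apply Gronwall's lemma. ∎

**Lemma 5.4.** *Let $a\in W$ be independent of time, with $\inf a>0$. For $v_0\in Y$, $f\in L^s(I;Z)$ and $g\in C^\kappa(I;L^q)$, exactly one $v\in C(I;V)$ solves*
$$\partial_t(av+g)+Av=f,\qquad v(t_0)=v_0.$$
*With $C$ independent of $I\subset\overline J$, it satisfies*
$$\|v\|_{\mathbb E}\le C\big(\|v_0\|_Y+\|f\|_{L^s(I;Z)}+[g]_\kappa\big).$$
*If $g=0$, the same bound holds for $\|v\|_{\mathbb M(Z)}$.*

*Proof.* Uniqueness follows from Lemma 5.3. Extending $f$ by zero and $g$ by a constant, we may assume that $I$ has length $T$. Put $B=a^{-1}A$. By linearity it suffices to treat two cases.

*The case $g=0$.* By Lemma 4.1(4), $v_0$ is the initial value of a function in $\mathbb M(Z_1)$. Subtracting that function, we may assume $v_0=0$. Split $f$ into parts in $L^s(I;Z_1)$ and $L^s(I;L^p)$.

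For the first part, apply (R2) with $E=V^-$, using Lemma 4.1(2) and (4). For the second part, apply (R3). Indeed, in $L^2(a\,dx)$ the operator $B$ is associated with the Dirichlet form $\int\mu\nabla v\cdot\nabla v$ on $W^{1,2}_D$, so its semigroup is sub-Markovian. Its generator in $L^p$ has domain $A^{-1}L^p$, because the resolvents in $L^p$ and $V^-$ agree on the dense subspace $L^2$.

Thus $v\in\mathbb M(Z)$, and $\mathbb M(Z)\hookrightarrow\mathbb M(X)\hookrightarrow\mathbb E$ by (4.2).

*The case $f=0$, $v_0=0$.* We may assume $g(t_0)=0$. Solve $a\dot y+Ay=-g$, $y(t_0)=0$, by (R1) in $L^q$, and put $v=\dot y$. Then $v$ lies in $C^\kappa(I;L^q)$ and is bounded in $(L^q,A^{-1}L^q)_{\kappa,\infty}$. Since $\kappa>\frac12$, interpolation and Lemma 4.1(3) give $v\in C(I;V)$, with the stated bound. Differentiating $av+g=-Ay$ gives the equation. ∎

**Lemma 5.5.** *Let $a\in\mathbb E$ with $\inf a>0$, and let $v$ be a weak solution of $a\dot v+Av=f$.*

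1. *If $v(t_0)\in Y$ and $f\in L^s(I;Z)$, then $v\in\mathbb M(Z)$. In this space, $v$ depends continuously on $(a,f,v(t_0))\in C(I;W)\times L^s(I;Z)\times Y$.*
2. *If $0<\beta<1$, $a,v\in C^\beta(I;L^q)$ and $f\in C^\beta(I;X)$, then $\dot v$ and $Av$ are $C^\beta$ in $X$ on the interior of $I$.*

*Proof.* Near a time $t_*$, put $a_*=a(t_*)$ and write the equation as
$$a_*\dot v+Av=f+(a_*-a)\dot v.$$

(1) On a short interval, $a_*-a$ is a small multiplier on $Z$. So Lemma 5.4 and a Neumann series solve the problem in $\mathbb M(Z)$. Finitely many such intervals cover $I$, and the solutions can be joined because $\mathbb M(Z)\hookrightarrow C(I;Y)$.

By Lemma 5.3, the solution so obtained is $v$. Moreover, $v\mapsto(a\dot v+Av,v(t_0))$ is an isomorphism from $\mathbb M(Z)$ onto $L^s(I;Z)\times Y$. It depends continuously on $a$, and hence so does its inverse.

(2) Let $I'$ be a short interval around $t_*$. Let $\mathbb H$ consist of the $g\in C^\beta(I';X)$ that vanish at the left endpoint, normed by the Hölder seminorm. For $g\in\mathbb H$ put $Kg=\dot y$, where $a_*\dot y+Ay=g$ and $y$ starts from zero. By (R1), $K$ is bounded on $\mathbb H$, uniformly in $I'$.

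We claim that the norm of $(a_*-a)K$ on $\mathbb H$ tends to zero as $I'$ shrinks. The increment of $(a_*-a)Kg$ from $t$ to $t'$ is
$$(a_*-a(t'))\big(Kg(t')-Kg(t)\big)-b\,Kg(t),\qquad b=a(t')-a(t).$$
The first term is controlled by the continuity of $a$ in $W$.

For the second, put $\kappa_1=\max\{\kappa,\beta\}$. Multiplication by $b$ is uniformly bounded on $X$. From $(X,\mathcal D)_{\theta/2,1}\hookrightarrow L^q$ into $L^p\hookrightarrow X$, its norm is at most $C|t'-t|^{\kappa_1}$. Interpolate, with $\beta_1=\beta\theta/(2\kappa_1)<\beta$. Using (R1) again, we get
$$\|b\,Kg(t)\|_X\le C|t'-t|^\beta\|Kg(t)\|_{(X,\mathcal D)_{\beta_1,1}}\le C|t'-t|^\beta|I'|^{\beta-\beta_1}\|g\|_{\mathbb H}.$$
This proves the claim.

A Neumann series now solves $a\dot y+Ay=\tilde f$ with $\dot y,Ay\in\mathbb H$, for any $\tilde f\in\mathbb H$. Take $\tilde f=\zeta f+\dot\zeta av$, where $\zeta$ is a smooth cut-off that vanishes near the left endpoint of $I'$ and equals $1$ near $t_*$. By Lemma 5.3, $y=\zeta v$. ∎

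### 5.2 Proof of Theorem 5.1

**Step 1: the contraction.** Fix the data, a time $t_*\in\overline J$ and $\phi_*\in\mathbf Y$. We show that there are a neighbourhood $I_*$ of $t_*$ in $\overline J$ and $\epsilon>0$ with the following property. Let $I=[t_0,t_1]\subset I_*$, and let $\phi_0$ and the data be within $\epsilon$ of $\phi_*$ and the fixed data. Then (4.5) has a solution $v\in\mathbb E^3$ with
$$v(t_0)=v_0:=\big(\phi_0,\mathcal S(\phi_0+c(t_0))\big),$$
and $v$ depends continuously on $\phi_0$ and the data.

Let $v_*,w^d_*,w_*,\chi_*$ be the values that belong to $\phi_*$ and the fixed data at time $t_*$. Put
$$a_*=\ell'(\chi_*),\qquad N(\chi)=\ell(\chi)-a_*\chi.$$
Let $\mathcal B$ be the set of $V^3$-valued $v\in\mathbb E^3$ with $\|v-v_*\|_{\mathbb E}\le\delta$. We take $\delta$ so small that $Q$ and $G$ are Lipschitz on the $2\delta$-ball around $w_*$. By (4.3), $\|w^d-w^d_*\|_{\mathbb E}\le\delta$ once $I_*$ and $\epsilon$ are small.

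For $v\in\mathcal B$, define $\mathcal Tv=(\bar\phi,\bar\psi)$ by Lemma 5.4 as the solution of
$$\partial_t\big(a_*\bar\phi+N(\chi)\big)+A\bar\phi=Q(w)-\widehat A\Phi^d-a_*\big(\dot c+(-1)^kG(w)\big),\qquad\partial_t\bar\psi=G(w),$$
with initial value $v_0$. Here $w$ and $\chi$ are formed from $v$. Since
$$\ell(\chi)=a_*\phi+N(\chi)+a_*\big(c+(-1)^k\psi\big),$$
the fixed points of $\mathcal T$ are exactly the solutions of (4.5) in $\mathcal B$ that start from $v_0$.

The key estimate is pointwise. We have
$$N(\chi)-N(\tilde\chi)=m\,(\chi-\tilde\chi),\qquad m=\int_0^1\ell'\big(\tilde\chi+\lambda(\chi-\tilde\chi)\big)\,d\lambda-\ell'(\chi_*).$$
As $\ell'$ is locally Lipschitz, $\sup|m|+[m]_\kappa\le C\delta$. Therefore
$$[N(\chi)-N(\tilde\chi)]_\kappa\le\sup|m|\,[\chi-\tilde\chi]_\kappa+[m]_\kappa\sup|\chi-\tilde\chi|\le C\delta\|\chi-\tilde\chi\|_{\mathbb E}.\tag{5.1}$$
Taking $\tilde\chi=\chi_*$ gives $[N(\chi)]_\kappa\le C\delta^2$.

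The right-hand sides in the definition of $\mathcal T$ are bounded and Lipschitz in $v$, uniformly in time. Put $e_I=|I|^{1/s}+|I|^{1-\kappa}$. Then Lemma 5.4 and (5.1) give
$$\|\mathcal Tv-\mathcal T\tilde v\|_{\mathbb E}\le C(\delta+e_I)\|v-\tilde v\|_{\mathbb E},$$
$$\|\mathcal Tv-v_*\|_{\mathbb E}\le C\big(\delta^2+e_I+\|v_0-v_*\|_{\mathbf Y\times V}\big)+\|\phi^\circ-\phi_*\|_{\mathbb E}.$$
Here $\phi^\circ$ solves $a_*\dot\phi^\circ+A\phi^\circ=0$ with $\phi^\circ(t_0)=\phi_*$, and $C$ is independent of $\delta$, $\epsilon$ and $I$.

Fix $\delta$ with $C\delta\le\frac14$. By (4.3) and Lemma 4.2, all other terms tend to zero as $I_*$ shrinks and $\epsilon\to0$. So $\mathcal T$ maps $\mathcal B$ into itself, with Lipschitz constant at most $\frac12$. The same estimates show that $\mathcal Tv$ is Lipschitz in $\phi_0$ and the data, uniformly for $v\in\mathcal B$. Hence so is the fixed point.

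**Step 2: regularity of the fixed point.** By Lemma 4.5, $\phi_k$ is a weak solution of (4.6), with $a_k\in\mathbb E$, $\inf a_k>0$ and $f_k\in L^\infty(I;Z)$. Lemma 5.5(1) gives $\phi_k\in\mathbb M(Z)\hookrightarrow\mathbb M(X)$. So $\phi$ is a solution in the sense of Definition 4.3.

By Step 1, $a_k\in C(I;W)$ and $f_k\in L^s(I;Z)$ depend continuously on $\phi_0$ and the data. By Lemma 5.5(1), so does $\phi_k\in\mathbb M(X)$.

**Step 3: uniqueness and continuation.** Suppose two solutions agree at a time $t_*$. Both satisfy (4.5), and their potentials $\psi$ are $C^1$ in $V$. By (4.3), both lie in $\mathcal B$ on a short interval $[t_*,t_1]$. They are fixed points of $\mathcal T$, so they agree there. This proves uniqueness.

A solution on $[0,\tau]$ with $\tau<T$ has $\phi(\tau)\in\mathbf Y$, so Steps 1 and 2 continue it. Let $T^*$ be the supremum of all $\tau\le T$ such that a solution exists on $[0,\tau]$.

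Now let $\tau<T^*$. For each $t_*\in[0,\tau]$, apply Step 1 with $\phi_*=\phi(t_*)$, and shrink $I_*$ so that $\|\phi(t)-\phi_*\|_{\mathbf Y}<\epsilon/2$ on it. Partition $[0,\tau]$ into finitely many intervals, each contained in some $I_*$. Apply Step 2 to these intervals in turn, using $\mathbb M(X)\hookrightarrow C(I;Y)$. This gives existence and continuous dependence on $[0,\tau]$ for nearby initial values and data, and proves part 1.

Part 2 follows from $w\in C([0,T^*[\,;W^3)$ and (2.1).

**Step 4: regularity in time.** We work on compact subintervals of $J^*$. Suppose that $\phi$ is $C^\beta$ with values in $V^2$, where $0<\beta\le\gamma$. By (4.2), this holds for $\beta=\min\{\gamma,\alpha-1/s\}$.

Since $\psi$ is $C^1$ in $V$, we have $w\in C^\beta(W^3)$ and $a_k\in C^\beta(L^\infty)$. Locally Lipschitz maps are Lipschitz on compact sets, so $Q_k(w)$ and $a_kG(w)$ are $C^\beta$ in $X$.

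The remaining part of $f_k$ is $-(a_k\dot c_k+\widehat A_k\Phi_k^d)$. If $\eta_k$ is constant, it is $C^\gamma$ by hypothesis. Otherwise, two values of $x$ show that $\dot c_k$ and $\widehat A_k\Phi^d_k$ are separately $C^\gamma$ in $X$. Then $a_k\dot c_k$ is $C^\beta$ in $X$, because $a_k$ is bounded in $W$ and $C^\beta$ in $L^\infty$, while $\dot c_k$ is bounded in $L^p$.

Thus $f_k\in C^\beta(X)$, and Lemma 5.5(2) gives
$$\phi\in C^{1+\beta}(J^*;\mathbf X)\cap C^\beta(J^*;\mathcal D_\mu).$$
By (4.1) with $E=X$, the function $\phi$ is then Hölder continuous in $V^2$ with exponent $\alpha+(1-\alpha)\beta$. The iterates of $\beta\mapsto\alpha+(1-\alpha)\beta$ tend to $1$, so finitely many repetitions reach $\beta=\gamma$. This proves part 3. ∎

### 5.3 Concluding remarks

The proof gives slightly more than stated, since the solution lies in $\mathbb M(Z)$.

The Lipschitz bound in [7] for $\chi\mapsto\eta_k(\chi)$ on $W$ requires $\mathcal F_k''$ to be locally Lipschitz. Estimate (5.1) avoids this, so Assumption 2.1 suffices as written.

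If the rates are Lipschitz on bounded sets, part 1 also holds for data that are merely bounded in $W$, with $C(I;W)$ replaced by bounded functions in the definition of $\mathbb E$. Indeed, (5.1) needs only the smallness of $\sup|\chi-\chi_*|+[\chi]_\kappa$, which still follows from Section 3.1. The coefficient $a$ remains continuous as a multiplier on $Z$, because interpolation gives $\|b\|_{\mathcal L(Z)}\le C\|b\|_\infty^{1-\theta}\|b\|_W^\theta$.
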